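\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\GG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Unique Hartree-Fock and Schr\"odinger Ground States\\ for Heavy Closed Shell Ions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

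\begin{abstract}
We prove that heavy positive ions have closed shells, both in unrestricted Hartree-Fock theory and for the Schr\"odinger equation. There are electron numbers $N$, as large as a fixed fraction of the atomic number $Z$, for which the Hartree-Fock ground state is unique and spherically symmetric, and these numbers account for most values of the chemical potential. Uniqueness was previously known for $Z\geq \mathrm{const}\,N^2$. If $N(\log N)^2/Z$ is small, then for the same $N$ the exact $N$-electron ground state is non-degenerate, and its distance in norm from the Hartree-Fock determinant is $O(N(\log N)^2/Z)$. Both the spectral gap and the drop of the ionization energy at $N$ are at least $\mathrm{const}\,Z^2N^{-4/3}$.
\end{abstract}

\section{Introduction}

According to the shell model of the atom there are special electron numbers at which the ground state is unique, spherically symmetric, well separated from the excited states, and well described by one Slater determinant. This picture has been derived from first principles only when the nuclear charge $Z$ is so large, compared to the number $N$ of electrons, that the shells are those of hydrogen. Griesemer and Hantsch \cite{GH} showed that the Hartree-Fock minimizer is unique if the $N$ electrons fill hydrogenic shells and $Z$ exceeds a bound of order $N^2$. When $N$ is comparable to $Z$, screening shifts the one-electron levels by much more than the distance between hydrogenic shells, and it is no longer clear that closed shells exist at all. For the Schr\"odinger equation there is a second obstacle: the correlation energy is expected to be far larger than any gap in the spectrum.

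In this paper we prove the existence of closed shells and the uniqueness of the Hartree-Fock ground state for $N\leq cZ$. For $N(\log N)^2\leq cZ$ we establish the whole picture described above for the Schr\"odinger equation itself. The closed shell numbers are determined by the self-consistent field and are not given by a formula. The constant $c$ is small and we do not compute it. In particular, neutral atoms are not covered.

We measure lengths in units of $1/Z$ Bohr radii and energies in units of $Z^2$ Rydberg. The Hamiltonian of $N$ electrons with $q$ spin states is then
$$
  H_N=\sum_{k=1}^N\Big(-\Delta_k-\frac{2}{|x_k|}\Big)+\sum_{k<l}v(x_k-x_l),\qquad v(x)=\frac{2}{Z|x|},
$$
acting in $\bigwedge^N L^2(\R^3\times\{1,\ldots,q\})$. Let $E(N)=\inf\sigma(H_N)$. The Hartree-Fock functional is $\EE^{HF}(P)=\sprod{\Phi}{H_N\Phi}$, where $\Phi$ is the Slater determinant that belongs to the rank $N$ projection $P$. No symmetry is imposed on $P$. We say that $P$ is an \emph{Aufbau solution} of the Hartree-Fock equations if its range is spanned by eigenfunctions for the lowest $N$ eigenvalues of its own Fock operator $h_P$, see \eqref{fock}. Minimizers exist for $Z>N-1$ and they are Aufbau solutions \cite{LS}.

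It is convenient to label ions by a chemical potential $\mu$. For integers $n\geq 3$ let
$$
   I_n=[-2n^{-2},-n^{-2}],\qquad N_0(\mu)=q\sum_{1\leq k\leq|\mu|^{-1/2}}k^2 .
$$
Thus $N_0(\mu)$ counts the hydrogen states with energy at most $\mu$, and it is of order $n^3$ on $I_n$. Our result on Hartree-Fock theory is the following.

\begin{theorem}\label{main1}
Let $q\in\N$ and $\delta\in(0,1)$. There are constants $c,C>0$ such that for all $n\geq3$ and $Z\geq Cn^3$ there exist a set $\MM\subset I_n$ of measure $|\MM|\geq(1-\delta)|I_n|$, and for each $\mu\in\MM$ an integer $N=N(\mu)$ with
\begin{equation}\label{N-bounds}
    N_0(\mu-4qn/Z)\leq N(\mu)\leq N_0(\mu),
\end{equation}
for which the following holds.
\begin{itemize}
\item[(i)] The $N$-electron Hartree-Fock functional has exactly one minimizer $P$, and $P$ is the only Aufbau solution of rank $N$.
\item[(ii)] The range of $P$ is spanned by complete shells, each consisting of $q(2l+1)$ orbitals $|x|^{-1}u(|x|)Y_{lm}(x)\delta_{\sigma,\cdot}$ with $|m|\leq l$ and $1\leq\sigma\leq q$.
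\item[(iii)] $P=\chi_{(-\infty,\mu)}(h_P)$ and $\dist(\mu,\sigma(h_P))\geq cn^{-4}$.
\end{itemize}
The function $N(\mu)$ is non-decreasing and takes at most $Cn^2$ values on $\MM$.
\end{theorem}

By (i), all self-consistent field algorithms that converge to an Aufbau solution have the same limit for these ions. The next theorem, which is our main result, says that this limit approximates the true wave function.

\begin{theorem}\label{main2}
The constants $c,C$ and the set $\MM$ in Theorem~\ref{main1} can be chosen such that the following holds whenever $Z\geq Cn^3(\log n)^2$, $\mu\in\MM$ and $N=N(\mu)$.
\begin{itemize}
\item[(i)] $E(N)$ is a simple eigenvalue of $H_N$, at distance at least $cn^{-4}$ from the rest of the spectrum. Its eigenvector $\Psi$ has total angular momentum and total spin zero.
\item[(ii)] If $\Phi$ is the Hartree-Fock ground state and $\Psi$ is normalized with a suitable phase, then
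$$\|\Psi-\Phi\|\leq C\,n^3(\log n)^2/Z.$$
\item[(iii)] $E(N)-E(N-1)\leq\mu-cn^{-4}$ and $E(N+1)-E(N)\geq\mu+cn^{-4}$.
\end{itemize}
\end{theorem}

Part (iii) exhibits shell structure in the sequence of ionization energies. The interval $I_n$ has length $n^{-2}$ and corresponds to about $n^3$ electron numbers, so evenly spaced ionization energies would differ by $n^{-5}$. Instead, the jumps at only $O(n^2)$ electron numbers cover all of $I_n$ up to a fraction $\delta$. Closed shells also occur near every prescribed electron number:

\begin{corollary}\label{cor}
For $q\in\N$ and $\eps\in(0,1/2)$ there is a constant $C$ with the following property. If $C\leq N_*\leq Z/C$, then there is an $N\in[(1-\eps)N_*,N_*]$ for which the Hartree-Fock ground state $\Phi$ is unique. If moreover $N_*(\log N_*)^2\leq Z/C$, then $H_N$ has a unique ground state $\Psi$, with gap at least $N^{-4/3}/C$, and $\|\Psi-\Phi\|\leq CN(\log N)^2/Z$ for a suitable phase.
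\end{corollary}

Let us describe the proofs. For each $\mu$ we minimize $\EE^{HF}(\gamma)-\mu\tr\gamma$ over spherically symmetric density matrices, allowing fractional occupation. By symmetry the Fock operator has only $O(n^2)$ distinct eigenvalues near $I_n$. If they did not depend on $\mu$, most $\mu$ would be at distance $g\sim n^{-4}$ from all of them. In fact an eigenvalue sticks to $\mu$ while its shell is being filled. We show, using the maximal inequality for the monotone function $N(\mu)$, that such effects are confined to a small set of $\mu$. The exchange term acts on the scale $(n^3/Z)g$, and so the gap implies uniqueness among all states, symmetric or not.

Theorem~\ref{main2} cannot be obtained by comparing $E(N)$ with the Hartree-Fock energy, because the second order correction is about $n(n^3/Z)^2$ times $g$. One needs upper and lower bounds that agree to within $g$. We obtain them from a representation of the Hamiltonian as a sum of squares of operators $A_p$ that annihilate an explicit correlated state, plus further terms. With $\NN$ the number of particles and holes relative to $\Phi$, the outcome is the operator inequality
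$$
   H_N-E(N)\geq g\,(c\NN-C\eta^2),\qquad \eta\sim n^3(\log n)^2/Z.
$$
The correlation energy enters both bounds as the same constant and is never computed.

The closest earlier result is the theorem of \cite{GH} quoted above; see \cite{Bach2022} for a survey. For $N\leq10$ and $Z\to\infty$, Friesecke and Goddard \cite{FG} determined the degeneracy and the quantum numbers of the Schr\"odinger ground state. For large atoms, Bach \cite{Bach1992} proved that the Hartree-Fock \emph{energy} is accurate, with an error that is much larger than $g$. Stability of the gap of free fermions is known for rapidly decaying interactions on a lattice \cite{DRS,Hastings}. Several of our tools come from other work. Kato's inequality is used to control the exchange term in \cite{BBHS,HLS}. Completing squares with cubic corrections of the annihilation operators is the method of Christiansen, Hainzl and Nam \cite{CHN} for the correlation energy of the electron gas on a torus; see also \cite{GHNS}. The precision reached in \cite{CHN} does not resolve the gap. We estimate cubic operators through their anticommutators, as in \cite{Christiansen}, where this device is traced back to Bell. Our equation \eqref{ring} is a form of the ring coupled cluster equation \cite{SHS}, and inequalities of the type \eqref{merge} are used systematically in \cite{DNY}.

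Section~2 fixes the notation and provides estimates on symmetric Fock operators. Theorem~\ref{main1} is proved in Section~3. In Section~4 we derive the operator inequality from four conditions on a Hartree-Fock solution, and in Section~5 we verify these conditions. The appendix contains bounds on products of fermionic operators.

\section{Notations and Estimates on Fock Operators}

We write $r=|x|$, $h_0=-\Delta-2/r$, and
$$
    \lambda=n^3/Z,\qquad L=\log n .
$$
Throughout, $\lambda$ is assumed to be smaller than a constant depending on $q$ and $\delta$. The constant implied by $\lesssim$ depends only on $q$ in Sections~2 and~3, is absolute in Section~4, and depends on $q$ and $\delta$ in Section~5. Integrals include spin sums where appropriate, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

A \emph{density matrix} is an operator $0\leq\gamma\leq1$ with $\tr(1-\Delta)\gamma<\infty$. Let $\rho_\gamma$ be its density, $U_\gamma=\rho_\gamma*v$, and let $K_\gamma$ have the kernel $v(x-y)\gamma(x,y)$. Then $0\leq K_\gamma\leq U_\gamma$, and the Fock operator
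\begin{equation}\label{fock}
    h_\gamma=h_0+U_\gamma-K_\gamma\geq h_0
\end{equation}
is self-adjoint on $H^2$ with essential spectrum $[0,\infty)$. We put
$$
 D(Q)=\tfrac12\iint\rho_Q(x)v(x-y)\rho_Q(y)\geq0,\qquad X(Q)=\tfrac12\iint v(x-y)|Q(x,y)|^2,
$$
and $\EE^{HF}(\gamma)=\tr h_0\gamma+D(\gamma)-X(\gamma)$. For $Q=\gamma'-\gamma$,
\begin{equation}\label{expand}
\begin{split}
  \EE^{HF}(\gamma')-\EE^{HF}(\gamma)&=\tr h_\gamma Q+D(Q)-X(Q),\\
  \tr(h_{\gamma'}-h_\gamma)Q&=2D(Q)-2X(Q).
\end{split}
\end{equation}

We call $\gamma$ \emph{symmetric} if it commutes with rotations, with unitary transformations of the spin, and with complex conjugation. We call it \emph{admissible} if, in addition, it vanishes on all angular momenta $l\geq n$, $\tr\gamma\leq qn^3$, and $\int\rho_\gamma/r\leq2qn$. The admissible density matrices form a convex set. In the next two lemmas $\gamma$ is admissible and is dropped from the notation.

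\begin{lemma}\label{lm:K}
\begin{itemize}
\item[(i)] $U\leq4qn/Z=4q\lambda n^{-2}$ and $|rU'|\leq U\lesssim\lambda/r$.
\item[(ii)] $K\leq4n/(Zr)$.
\item[(iii)] $\|rK\|\lesssim\lambda n^{-3/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Newton's theorem. For (ii) let $s=|y|$ and write the multipole expansion as
$$
  \frac{(rs)^{1/2}}{|x-y|}=\sum_{J\geq0}e^{-(J+1/2)|\log(r/s)|}\frac{4\pi}{2J+1}\sum_{m}Y_{Jm}(x)\overline{Y_{Jm}(y)}.
$$
The exponential equals $\int r^{i\xi}s^{-i\xi}d\pi_J(\xi)$ with a probability measure $\pi_J$. Hence $r^{1/2}Kr^{1/2}=(2/Z)\sum_JK_J$, where
$$
   K_J=\frac{4\pi}{2J+1}\sum_m\int r^{i\xi}Y_{Jm}\,\gamma\,\overline{Y_{Jm}}\,r^{-i\xi}\,d\pi_J(\xi).
$$
Since $0\leq\gamma\leq1$ and $\sum_m|Y_{Jm}|^2=(2J+1)/4\pi$, we have $0\leq K_J\leq1$. The operator $K_J$ commutes with rotations, and by the triangle rule it vanishes on angular momentum $l$ unless $|J-l|<n$. For each $l$ this leaves fewer than $2n$ values of $J$, which proves (ii).

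The kernel of $rK-r^{1/2}Kr^{1/2}$ is bounded by $(2/Z)|\gamma(x,y)|$, because $r^{1/2}|r^{1/2}-s^{1/2}|\leq|x-y|$. So (iii) follows from (ii) and $\|\gamma\|_2^2\leq qn^3$.
\end{proof}

\begin{lemma}\label{lm:virial}
If $1/(3n)\leq\kappa\leq1$ and $\psi\in H^2$, then
\begin{equation}\label{virial}
  \|\nabla\psi\|^2+\sprod{\psi}{r^{-1}\psi}\lesssim\kappa^2\|\psi\|^2+\kappa^{-4}\|(h+\kappa^2)\psi\|^2 .
\end{equation}
Consequently, for $\mu\in I_n$ and $y\in\R^3$,
\begin{equation}\label{kato}
    v(\cdot-y)\lesssim\lambda\big(n^{-4}+n^{-1}|h-\mu|\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ denote the right hand side of \eqref{virial} and note that $\|\psi\|\|(h+\kappa^2)\psi\|\leq B$. Choose smooth cutoffs $\chi,\zeta$ on the scale $\kappa^{-2}$, with $\chi=1$ for $r\leq2\kappa^{-2}$, $\chi=0$ for $r\geq3\kappa^{-2}$, $\zeta=0$ for $r\leq\kappa^{-2}$, and $\zeta=1$ for $r\geq2\kappa^{-2}$. We have $\|U-K\|\lesssim\kappa^2$, and $1/r\leq\kappa^2$ on the support of $\zeta$. Therefore
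$$
   \|\nabla(\zeta\psi)\|^2=\re\sprod{\zeta^2\psi}{-\Delta\psi}+\|\psi\nabla\zeta\|^2\lesssim B.
$$
Let $\ph=\chi\psi$ and
$$
 F=(h_0+U+\kappa^2)\ph=\chi(h+\kappa^2)\psi+\chi K\psi-2\nabla\chi\cdot\nabla(\zeta\psi)-\psi\Delta\chi .
$$
By Lemma~\ref{lm:K}~(iii), $\|rF\|^2\lesssim B$. Integration by parts gives the virial identity
$$
   2\re\sprod{(x\cdot\nabla+1)\ph}{F}=\|\nabla\ph\|^2-\sprod{\ph}{(U+rU'+\kappa^2)\ph}.
$$
By Hardy's inequality the left side is at most $6\|\nabla\ph\|\|rF\|$. Thus $\|\nabla\ph\|^2\lesssim B$, and hence $\|\nabla\psi\|^2\lesssim B$. The bound on $1/r$ follows from $2/r=-\Delta+U-K-h$.

Taking $\kappa^2=-\mu$ and using that the square root is operator monotone, we find $\sqrt{-\Delta}\lesssim n^{-1}+n^2|h-\mu|$. Kato's inequality $|x-y|^{-1}\leq\frac\pi2\sqrt{-\Delta}$ now gives \eqref{kato}.
\end{proof}

For a \emph{shell} $A=(k,l)$ with $0\leq l<k<2n$, let $\eps_A$ be the $(k-l)$-th eigenvalue, counting multiplicity, of the radial part of $h$ in angular momentum $l$. The min-max principle shows that
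\begin{equation}\label{ev}
    -k^{-2}\leq\eps_A\leq-k^{-2}+4q\lambda n^{-2}\leq-(3n)^{-2},
\end{equation}
and that the remaining spectrum lies in $[-(2n)^{-2},\infty)$. Only the $O(n^2)$ shells in
$$
   \mathcal A=\{(k,l): n/2<k<2n,\ 0\leq l<k\}
$$
can come within distance $1/(2n^2)$ of $I_n$. If $k\leq n/2$ and $\mu\in I_n$, then $\mu-\eps_A\geq|\eps_A|/3\geq n^{-2}$.

\section{Closed Shells in Hartree-Fock Theory}

For each $\mu\in I_n$ we fix a minimizer $\gamma_\mu$ of $\EE^{HF}(\gamma)-\mu\tr\gamma$ among the symmetric density matrices. It exists by the direct method, as in \cite{LS}: up to an operator of finite rank, the form of $h_0-\mu$ is equivalent to the $H^1$ norm, and $D-X$ is non-negative and weakly lower semicontinuous. We write $h_\mu$ and $\eps_A(\mu)$ for the Fock operator of $\gamma_\mu$ and its eigenvalues, and we set $N(\mu)=\tr\gamma_\mu$. Comparing $\gamma_\mu$ with $\gamma_{\mu'}$ in both functionals shows that $N(\mu)$ is non-decreasing.

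\begin{lemma}\label{lm:aufbau}
The density matrix $\gamma_\mu$ is admissible, and
\begin{equation}\label{aufbau}
  \chi_{(-\infty,\mu)}(h_\mu)\leq\gamma_\mu\leq\chi_{(-\infty,\mu]}(h_\mu).
\end{equation}
If $\gamma'$ is any density matrix, $Q=\gamma'-\gamma_\mu$ and $e=|h_\mu-\mu|$, then
\begin{equation}\label{coercive}
    \tr(h_\mu-\mu)Q\geq\tr QeQ,\qquad X(Q)\lesssim\lambda\tr Q(n^{-4}+e)Q .
\end{equation}
\end{lemma}

\begin{proof}
The projection $\chi_{(-\infty,\mu)}(h_\mu)$ is symmetric and minimizes $\gamma\mapsto\tr(h_\mu-\mu)\gamma$ among all density matrices. Varying $\gamma_\mu$ in its direction shows that $\gamma_\mu$ minimizes this linear functional too, which is \eqref{aufbau}. Since $h_\mu\geq h_0$ and $\mu\leq-n^{-2}$, only $l<n$ occurs in $\gamma_\mu$, $\tr\gamma_\mu\leq q\sum_{k\leq n}k^2$, and $\tr h_0\gamma_\mu\leq0$. The eigenvalues of $h_0-2/r$ are $-4/k^2$, so $\tr(h_0-2/r)\gamma_\mu\geq-4qn$. It follows that $\int\rho_{\gamma_\mu}/r\leq2qn$.

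Let $\Pi_+$ and $\Pi_-$ be the spectral projections for $h_\mu>\mu$ and $h_\mu<\mu$. Then $Q\Pi_+=\gamma'\Pi_+$ and $Q\Pi_-=-(1-\gamma')\Pi_-$, whence $\Pi_\pm Q^2\Pi_\pm\leq\pm\Pi_\pm Q\Pi_\pm$. This gives the first inequality in \eqref{coercive}. For the second, apply \eqref{kato} to $Q(\cdot,y)$ and integrate over $y$.
\end{proof}

For $Q=\gamma_{\mu'}-\gamma_\mu$ the lemma also gives $\tr(h_{\mu'}-\mu')Q\leq0$. Together with \eqref{expand} and \eqref{coercive} this yields
\begin{equation}\label{key}
   \tr QeQ+2D(Q)\leq2X(Q)+(\mu'-\mu)\big(N(\mu')-N(\mu)\big).
\end{equation}
Let $\nu(\mu)$ be the number of $A\in\mathcal A$ with $|\eps_A(\mu)-\mu|\leq n^{-4}$.

\begin{lemma}\label{lm:lip}
For $\mu,\mu'\in I_n$ and $A\in\mathcal A$,
$$
  |\eps_A(\mu')-\eps_A(\mu)|^2\lesssim\lambda n^{-5}(\mu'-\mu)\big(N(\mu')-N(\mu)\big)+\lambda^2n^{-8}\big(1+\nu(\mu)\big).
$$
\end{lemma}

\begin{proof}
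The spectral subspace $e\leq n^{-4}$ has dimension $O(n\nu(\mu))$, and $\|Q\|\leq1$. So \eqref{coercive} gives $2X(Q)\leq\tr QeQ+C\lambda n^{-3}\nu(\mu)$, and by \eqref{key},
\begin{equation}\label{DQ}
   D(Q)\lesssim(\mu'-\mu)\big(N(\mu')-N(\mu)\big)+\lambda n^{-3}\nu(\mu).
\end{equation}
Along the admissible segment $\gamma_\mu+sQ$, $0\leq s\leq1$, the eigenvalue $\eps_A$ is continuous and piecewise analytic. Its derivative is $\sprod{\ph}{(U_Q-K_Q)\ph}$ with a normalized eigenfunction $\ph$, and $\sprod{\ph}{r^{-1}\ph}\lesssim n^{-2}$ by \eqref{virial} and \eqref{ev}. Lemma~\ref{lm:K}~(ii), applied to both endpoints, gives $|\sprod{\ph}{K_Q\ph}|\lesssim\lambda n^{-4}$. Since $U_Q$ is radial, we may replace $|\ph|^2$ by its spherical average in $\sprod{\ph}{U_Q\ph}$. The Schwarz inequality for the Coulomb form and Newton's theorem then give
$$
  |\sprod{\ph}{U_Q\ph}|^2\lesssim Z^{-1}\sprod{\ph}{r^{-1}\ph}D(Q)\lesssim\lambda n^{-5}D(Q).
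$$
We conclude by integrating over $s$ and inserting \eqref{DQ}.
\end{proof}

\begin{proposition}\label{prop:gap}
There are constants $\tau,C_\delta>0$, depending on $q$ and $\delta$, and a set $\MM\subset I_n$ with $|\MM|\geq(1-\delta)|I_n|$, such that for $\mu\in\MM$
$$
  \dist(\mu,\sigma(h_\mu))\geq g:=\tau n^{-4},
$$
and
\begin{equation}\label{sums}
  \sum_{A\in\mathcal A}\frac1{|\eps_A(\mu)-\mu|}\leq C_\delta n^4L,\qquad
  \sum_{A=(k,l)\in\mathcal A}\frac1{(l+1)|\eps_A(\mu)-\mu|}\leq C_\delta n^3L^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\tau\in(0,1)$. We remove from $I_n$ a fixed number of sets of measure $O(\tau n^{-2})$, and in the end we take $\tau$ to be a small multiple of $\delta$.

The Stieltjes measure $dN$ has mass at most $qn^3$. By the weak type Hardy-Littlewood inequality there is a set $G\subset I_n$ with $|I_n\setminus G|\lesssim\tau n^{-2}$ such that
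$$
   |N(\mu')-N(\mu)|\leq\tau^{-1}n^5|\mu'-\mu|\qquad(\mu\in G,\ \mu'\in I_n).
$$
If $\lambda/\tau^2$ is small enough, Lemma~\ref{lm:lip} implies for these $\mu,\mu'$ that
$$
   |\eps_A(\mu')-\eps_A(\mu)|\leq\tfrac12|\mu'-\mu|+\tau^2n^{-4}(1+\nu(\mu))^{1/2}.
$$
Hence, for $s\geq1$ and $E>0$, the set $\{\mu\in G:\nu(\mu)\leq s,\ |\eps_A(\mu)-\mu|\leq E\}$ is contained in an interval $J(A,E,s)$ of length
$$
    |J(A,E,s)|\lesssim E+\tau^2n^{-4}\sqrt s .
$$

A point $\mu\in G$ with $s/2<\nu(\mu)\leq s$ lies in more than $s/2$ of the intervals $J(A,n^{-4},s)$, $A\in\mathcal A$. By Chebyshev's inequality such points are covered by a set of measure $O(n^{-2}s^{-1/2})$. We remove these sets for $s=2^j\tau^{-2}$, $j\geq1$. On the rest of $G$ we have $\nu\leq s_0:=\tau^{-2}$, and $|J(A,E,s_0)|\lesssim E$ for all $E\geq g$. Next we remove the intervals $J(A,g,s_0)$, whose total length is $O(\tau n^{-2})$. The remaining points are at distance at least $g$ from the spectrum, and they satisfy
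$$
   \frac1{|\eps_A(\mu)-\mu|}\leq f_A(\mu):=n^2+\sum_{E}\frac2E\,\chi_{J(A,E,s_0)}(\mu),
$$
where $E$ runs over the numbers $2^jg\leq2n^{-2}$, $j\geq1$. Now $\int_{I_n}f_A\lesssim\log(n/\tau)$, $\#\mathcal A\lesssim n^2$ and $\sum_{\mathcal A}(l+1)^{-1}\lesssim nL$. Two more applications of Chebyshev's inequality give \eqref{sums} outside a set of measure $\tau n^{-2}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main1}}]
Let $\mu\in\MM$. By \eqref{aufbau} and Proposition~\ref{prop:gap}, $P:=\gamma_\mu$ is a symmetric projection with the properties (ii) and (iii). The bounds \eqref{N-bounds} follow from $h_0\leq h_P\leq h_0+4qn/Z$.

Since $e\geq\tau n^{-4}$, \eqref{coercive} shows for small $\lambda$ that $X(Q)\leq\frac14\tr QeQ$. Let $P'$ be any projection of rank $N$ with finite kinetic energy and let $Q=P'-P$. Then $\tr Q=0$, and \eqref{expand} and \eqref{coercive} give
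$$
    \EE^{HF}(P')-\EE^{HF}(P)\geq\tfrac34\tr QeQ\geq\tfrac34g\|P'-P\|_2^2 .
$$
So $P$ is the unique minimizer. If $P'$ is an Aufbau solution, then $\tr h_{P'}Q\leq0$. In this case $\tr QeQ\leq\tr(h_P-h_{P'})Q\leq2X(Q)\leq\frac12\tr QeQ$, and therefore $P'=P$.

Finally let $\mu,\mu'\in\MM$. The difference of the two projections obeys $\|Q\|_2^2\geq|N(\mu')-N(\mu)|$. By \eqref{key}, $N(\mu')\neq N(\mu)$ thus implies $|\mu'-\mu|\geq g/2$. Hence $N$ takes at most $1+2n^2/\tau$ values on $\MM$.
\end{proof}

\section{From Hartree-Fock to Schr\"odinger Theory}

This section makes no use of spherical symmetry. Let $P$ be a real projection of rank $N$ such that $P=\chi_{(-\infty,\mu)}(h_P)$ and $e:=|h_P-\mu|\geq g>0$. Let $(\ph_i)$ be a real orthonormal basis of $\ran P$ with $e\ph_i=e_i\ph_i$. We divide the indices $i$ into groups $I$ on which $e_i$ has a constant value $e_I$, and we put $\rho_I=\sum_{i\in I}\ph_i^2$. With $P^\perp=1-P$, define
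\begin{gather*}
  S=\sum_i e_i^{-1},\qquad \theta^2=\sum_Ie_I^{-1}\|\rho_I*v^2\|_\infty,\\
  \Lambda=\sum_{i,j}\big\|(e\otimes1+1\otimes e+e_i+e_j)^{-1/2}(P^\perp\otimes P^\perp)\,v(x-y)\,\ph_i\otimes\ph_j\big\|^2 .
\end{gather*}
Up to a factor, $\Lambda$ is the direct part of the second order correlation energy. On the space of $N'$ electrons let $\NN=\sum_{k=1}^{N'}P^\perp_k+\big(N-\sum_{k=1}^{N'}P_k\big)$ be the number of particles and holes.

\begin{proposition}\label{prop:abstract}
There are absolute constants $\eta_0,c,C>0$ with the following property. Suppose that for some $M\geq1$, some $\eta\leq\eta_0$ and all $y\in\R^3$,
\begin{equation}\label{hyp}
  S\leq\frac Mg,\qquad\theta^2\leq\eta^2\frac gM,\qquad\Lambda\leq\eta^2gM,\qquad v(\cdot-y)\leq\eta\Big(g+\frac eM\Big).
\end{equation}
Then, for $N'\in\{N-1,N,N+1\}$,
\begin{equation}\label{main-ineq}
    H_{N'}-\mu(N'-N)-E(N)\geq g\,(c\NN-C\eta^2).
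\end{equation}
\end{proposition}

\emph{Remark.} There is no upper bound on $M$, so $\Lambda/g$ may be arbitrarily large.

\medskip
We first reduce the problem to finite dimensions. Replace $\ran P^\perp$ by a finite dimensional subspace spanned by real $H^2$ functions, and $e$ by its compression. This preserves \eqref{hyp}; for $\Lambda$ use $\sprod{f}{A^{-1}f}=\sup_u(2\re\sprod uf-\sprod u{Au})$. The ground state energy can only increase, $\NN$ is bounded for each $N'$, and a suitable increasing sequence of such subspaces generates a form core of $H_{N'}$. It therefore suffices to prove \eqref{main-ineq} in the truncated space, with constants that do not depend on its dimension.

Complete $(\ph_i)$ to a real orthonormal eigenbasis of $e$. The letters $i,j$ label holes, that is, vectors in $\ran P$. The letters $a,b$ label particles, and $p,p',r,s$ label either kind. Let $c_a$ annihilate an electron in $\ph_a$ and let $c_i$ create one in $\ph_i$. Then $c_p\Phi=0$ for the determinant $\Phi$ of $P$, and $\NN=\sum c_p^*c_p$. Put
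$$
 \HH_0=\sum_pe_pc_p^*c_p,\qquad V_{pp',rs}=\iint\ph_p(x)\ph_{p'}(x)v(x-y)\ph_r(y)\ph_s(y)\,dxdy .
$$
For pairs $\alpha=(a,i)$ and $\beta=(b,j)$ let $B_\alpha=c_ic_a$. We regard $V=(V_{\alpha\beta})\geq0$ as a matrix indexed by pairs, and we abbreviate $B^*VB=\sum V_{\alpha\beta}B^*_\alpha B_\beta$, and so on. The diagonal matrices with entries $\omega_\alpha=e_a+e_i$ and $\hat e_\alpha=e_i$ are denoted by $\omega$ and $\hat e$. Normal ordering with respect to $\Phi$ gives
\begin{equation}\label{normal}
\begin{split}
  \HH&:=H_{N'}-\mu(N'-N)-\EE^{HF}(P)\\
  &\phantom{:}=\HH_0+B^*VB+\tfrac12(B^*VB^*+BVB)+W_++W .
\end{split}
\end{equation}
Here $W_+\geq0$ is the repulsion among the particles. The operator $W$ collects the terms in which one electron is scattered within $\ran P$ or within $\ran P^\perp$, and the other one carries a hole index. It is a fixed linear combination of operators of the form
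\begin{equation}\label{W}
    \sum_iY_ic_i,\qquad Y_i=\sum_{p,r,s}V_{pi,rs}:\!c_p^\#c_r^*c_s\!:,
\end{equation}
and of their adjoints. In \eqref{W}, $r$ and $s$ are both particles or both holes, and either $p$ runs over particles and $c_p^\#=c_p$, or $p$ runs over holes and $c_p^\#=c_p^*$.

For a tensor $z$ and a partition of its indices into two groups $F,F'$, let $\|z\|_{F|F'}$ be the operator norm of $z$ as a matrix with rows $F$ and columns $F'$. It is at most the $\ell^2$ norm $\|z\|_2$. If $z$ arises from two tensors $x,y$ by summation over common indices $K$, then
\begin{equation}\label{merge}
   \|z\|_{FG|F'G'}\leq\|x\|_{F|F'K}\|y\|_{KG|G'},\qquad\|z\|_2\leq\|x\|_{FF'|K}\|y\|_2 .
\end{equation}
The first inequality holds because the matrix on its left is $(x\otimes1)(1\otimes y)$. If the tensors $z_I$ have disjoint supports in one index, then $\|\sum z_I\|_{F|F'}^2\leq\sum\|z_I\|^2_{F|F'}$. Let $1_I$ restrict the index $i$ to $I$. Then
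\begin{equation}\label{local}
   \|1_IV_{pi,rs}\|_{F|F'}^2\leq\|\rho_I*v^2\|_\infty\quad\text{if the partition separates $r$ from $s$.}
\end{equation}
Indeed, this matrix is a compression of the operator of multiplication by the matrix valued function $y\mapsto\sprod{\ph_p}{v(\cdot-y)\ph_i}$, whose squared $\ell^2$ norm is at most $(\rho_I*v^2)(y)$.

We shall measure errors by the operator
$$
    \GG=g\NN+w\HH_0,\qquad w=\min\{1,(\NN+1)/M\}.
$$
The weight $w$ is needed because $\HH_0$ itself may be of size $\Lambda$ in the ground state.

\begin{lemma}\label{lm:W}
For $|N'-N|\leq1$ we have $\theta^2\NN^2/w\lesssim\eta^2\GG$ and $\pm W\lesssim\eta\GG$.
\end{lemma}

\begin{proof}
Where $w<1$ we have $\theta^2\NN^2/w\leq\eta^2g\NN$. The number of holes $\NN_h=\sum c_i^*c_i$ satisfies $\NN_h^2\leq S\HH_0$ by the Schwarz inequality, and $\NN\leq2\NN_h+1$. So $\NN^2\leq9S\HH_0+\NN$, which gives the first claim where $w=1$.

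In the Wick expansion of $\sum_ie_i^{-1}(Y_iY_i^*+Y_i^*Y_i)$ the two terms without contraction cancel, because $Y_i$ is odd. There is no constant term, because $Y_i$ contains both a creation and an annihilation operator. The kernel of each remaining term is composed, as in \eqref{merge}, of two copies of $e_i^{-1/2}V_{pi,rs}$. In each copy the creation indices are on one side, the annihilation indices are on the other, and $i$ is put on the side where the contraction occurs. This separates $r$ from $s$, so the kernel has operator norm at most $\theta^2$ by \eqref{local}. Since these terms are one- and two-body operators,
$$
    \sum_ie_i^{-1}Y_iY_i^*\lesssim\theta^2\NN^2 .
$$
The weight $w$ changes at most by a factor $2$ when $\NN$ changes by one. Hence
$$
  \sum_i|\sprod{w^{-1/2}Y_i^*\Psi}{w^{1/2}c_i\Psi}|\lesssim\sprod{\Psi}{\theta^2\NN^2w^{-1}\Psi}^{1/2}\sprod{\Psi}{w\HH_0\Psi}^{1/2}\lesssim\eta\sprod\Psi{\GG\Psi}.\qedhere
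$$
\end{proof}

\begin{lemma}\label{lm:ring}
There are real symmetric matrices $t=(t_{ai,bj})$ and $m=(m_{ai,bj})$ such that
\begin{equation}\label{ring}
    m+t(\omega+m)t=V,\qquad\omega t+t\omega+mt+tm=V,
\end{equation}
and
\begin{itemize}
\item[(i)] $\|\hat e^{-1/2}V\hat e^{-1/2}\|_2+\|\hat e^{-1/2}m\hat e^{-1/2}\|_2+\|\omega^{1/2}t\hat e^{-1/2}\|_2+\|t\|_2\lesssim\eta$,
\item[(ii)] $\|e_p^{1/2}t\|_2^2\lesssim\Lambda$, where $p$ is any one of the four indices of $t$,
\item[(iii)] $\|e_p^{1/2}t\|_{F|F'}\lesssim\theta$ for every such $p$ and every partition that separates $a$ from $i$ or $b$ from $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $[X]=\|\hat e^{-1/2}X\hat e^{-1/2}\|_2$. By Bessel's inequality,
$$
   [V]^2\leq\sum_{i,j}\frac1{e_ie_j}\iint\ph_i(x)^2v(x-y)^2\ph_j(y)^2\leq S\theta^2\leq\eta^2 .
$$
For symmetric $f$ put $t_{\alpha\beta}=f_{\alpha\beta}/(\omega_\alpha+\omega_\beta)$. Then $\|t\|_2\leq[f]$ and $\|\omega^{1/2}t\hat e^{-1/2}\|_2\leq[f]$, and \eqref{ring} becomes
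\begin{equation}\label{fix}
    f=V-mt-tm,\qquad m=V-t\omega t-tmt .
\end{equation}
We have the multilinear bounds $[mt]\leq[m][f]$, $[t\omega t]\leq[f]^2$ and $[tmt]\leq[f]^2[m]$. For small $\eta$ the contraction principle gives a solution with $[f],[m]\leq2\eta$. This proves (i).

By symmetry and by \eqref{fix},
$$
   \sqrt2\,\|\omega^{1/2}t\|_2=\Big(\sum\frac{f_{\alpha\beta}^2}{\omega_\alpha+\omega_\beta}\Big)^{1/2}\leq\Lambda^{1/2}+2\|\omega^{-1/2}mt\|_2\leq\Lambda^{1/2}+4\eta\|\omega^{1/2}t\|_2,
$$
which proves (ii).

For (iii) it is enough, by symmetry, to treat the partitions that separate $b$ from $j$. Let $|X|$ be the maximum of $\|X\|_{F|F'}$ over these partitions, and let $|X|_*^2=\sum_Ie_I^{-1}|1_IX|^2$. From \eqref{local}, the remark on disjoint supports, and \eqref{merge}, respectively, we get
$$
    |V|_*\leq\theta,\qquad|\hat e^{-1/2}X|\leq|X|_*,\qquad|XY|_*\leq\|\hat e^{-1/2}X\|_2\,|Y| .
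$$
Multiplication by a function of one index increases $|\cdot|$ at most by the supremum of that function. Since $t=\int_0^\infty\exp(-u(e_a+e_i+e_b+e_j))f\,du$, it follows that
$$
   |1_Ie_p^{1/2}t|\leq\int_0^\infty u^{-1/2}\exp(-ue_I/2)\,du\;|1_If|\lesssim e_I^{-1/2}|1_If| ,
$$
and thus $|e_p^{1/2}t|\lesssim|f|_*$. We now factorize
\begin{gather*}
 mt=(m\hat e^{-1/2})(\hat e^{1/2}t),\qquad tm=(t\hat e^{1/2})(\hat e^{-1/2}m),\qquad tmt=(tm\hat e^{-1/2})(\hat e^{1/2}t),\\
 t\omega t=(t\hat e^{1/2})(\hat e^{1/2}t)+\big(t(\omega-\hat e)^{1/2}\big)\big((\omega-\hat e)^{1/2}t\big).
\end{gather*}
By (i) and \eqref{fix} this gives $|f|_*+|m|_*\leq2\theta+C\eta(|f|_*+|m|_*)$. All norms are finite, so $|f|_*\lesssim\theta$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:abstract}}]
Let $T=\frac12B^*tB^*$, $T_p=[c_p,T]$ and $A_p=c_p+T_p$. Explicitly,
$$
    T_a=\sum_{i,\beta}t_{ai,\beta}\,c_i^*B^*_\beta,\qquad T_i=-\sum_{a,\beta}t_{ai,\beta}\,c_a^*B^*_\beta .
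$$
We also set $\tilde B=B+tB^*$ and
$$
    Q_0=\sum_pe_pA_p^*A_p,\qquad Q_1=\tilde B^*m\tilde B .
$$
We shall use Lemma~\ref{lm:wick} from the appendix, and the bounds $\theta^2\leq\eta^2g$ and $\theta\Lambda^{1/2}\leq\eta^2g$.

\emph{Step 1: Completing the squares.} We claim that
\begin{equation}\label{anti}
    \sum_pe_p(T_p^*T_p+T_pT_p^*)=k_0+B^*t\omega tB+R_0,\qquad\pm R_0\lesssim\eta^2g(\NN+1),
\end{equation}
with a number $0\leq k_0\lesssim\Lambda$. In the Wick expansion of the left side the terms without contraction cancel, and those with three contractions give $k_0$. The single contraction that joins the two pair partners of $p$ gives $B^*t\omega tB$. Every other term has degree two or four, and its kernel is obtained by summing two copies of $e_p^{1/2}t$ over $p$ and the contracted indices. In at least one copy, the partition into summed and free indices splits a pair. By \eqref{merge} and Lemma~\ref{lm:ring} the kernel has $\ell^2$ norm $O(\theta\Lambda^{1/2})$. Now Lemma~\ref{lm:wick}~(i) proves \eqref{anti}.

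Similarly, $[B_\alpha,B_\beta^*]=\delta_{\alpha\beta}-\delta_{ij}c_b^*c_a-\delta_{ab}c_j^*c_i$ shows that $B\,tmt\,B^*=B^*tmt\,B+\tr(tmt)+R_1$. The kernels of the one-body operator $R_1$ are partial traces of $(t\hat e^{1/2})(\hat e^{-1/2}mt)$. They have $\ell^2$ norm $O(\theta\eta\Lambda^{1/2})$, so $R_1$ obeys the same bound as $R_0$. Moreover $\sum e_pc_p^*T_p=\frac12B^*(\omega t+t\omega)B^*$. We expand $Q_0+Q_1$, insert \eqref{ring}, and compare with \eqref{normal}. With the number $k=k_0+\tr(tmt)$ the result is
\begin{equation}\label{squares}
    \HH+k=Q_0+Q_1+W_++\sum_pe_pT_pT_p^*+R,\qquad R=W-R_0-R_1 .
\end{equation}
By Lemma~\ref{lm:W}, $\pm R\lesssim\eta\GG+\eta^2g$.

\emph{Step 2: $Q_0$ controls $\GG$.} Since $c_p=A_p-T_p$ and $\sum T_p^*T_p\lesssim\|t\|_2^2(\NN+1)$, we have $g\NN\lesssim Q_0+\eta^2g(\NN+1)$. For any matrix $y$ and any vectors $\Psi_i$, the bound $\|\sum_af_ac_a\|\leq\|f\|_2$ and the Schwarz inequality give
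\begin{equation}\label{pair}
    \sum_\zeta\Big\|\sum_{a,i}y_{\zeta,ai}\,c_a\Psi_i\Big\|^2\leq\|y\hat e^{-1/2}\|_2^2\sum_ie_i\|\Psi_i\|^2 .
\end{equation}
With $y=\omega^{1/2}t$ and $\Psi_i=c_i\Psi$ this shows $B^*t\omega tB\lesssim\eta^2\HH_0$. So \eqref{anti} implies
$$
    w\HH_0\lesssim Q_0+w\sum_pe_pT_p^*T_p\lesssim Q_0+w\Lambda+\eta^2w\HH_0+\eta^2g(\NN+1).
$$
By the choice of $w$ we have $w\Lambda\leq\eta^2g(\NN+1)$. Altogether $\GG\lesssim Q_0+\eta^2\GG+\eta^2g$, and for small $\eta$,
\begin{equation}\label{GQ}
     \GG\lesssim Q_0+\eta^2g .
\end{equation}

\emph{Step 3: The lower bound.} Normal ordering of $c_aT_i$ gives
\begin{equation}\label{Btilde}
    \tilde B_{ai}=-c_aA_i+\Gamma_{ai},\qquad\Gamma_{ai}=(t'B^*)_{ai}-T_ic_a,\qquad t'_{ai,bj}:=t_{bi,aj}.
\end{equation}
By Lemma~\ref{lm:ring}, $\|\hat e^{1/2}t'\|\lesssim\theta$, $\|\hat e^{1/2}t'\|_2^2\lesssim\Lambda$ and $\|e_i^{1/2}t\|_{abj|i}\lesssim\theta$. Hence the kernels of both parts of $(y\Gamma)_\zeta$, including the index $\zeta$, have $\ell^2$ norm $O(\theta\|y\hat e^{-1/2}\|_2)$. Taking $y=\omega^{1/2}t$ and using \eqref{pair} with $\Psi_i=A_i\Psi$, Lemma~\ref{lm:wick}~(i) and Lemma~\ref{lm:W}, we obtain
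$$
    \tilde B^*t\omega t\tilde B\lesssim\eta^2Q_0+\eta^2\theta^2(\NN+1)^2\lesssim\eta^2(Q_0+\GG+g).
$$
Lemma~\ref{lm:ring}~(i) implies $0\leq\omega+m\leq2\omega$. Since $V\geq0$, \eqref{ring} therefore gives
\begin{equation}\label{m-bounds}
    -2t\omega t\leq m\leq V .
\end{equation}
Thus $Q_1\geq-C\eta^2(Q_0+\GG+g)$. We drop the third and fourth terms on the right of \eqref{squares}, which are non-negative, and use \eqref{GQ}. For small $\eta$ we arrive at
\begin{equation}\label{lower}
     \HH+k\geq c\,\GG-C\eta^2g\geq g\,(c\NN-C\eta^2).
\end{equation}

\emph{Step 4: The upper bound.} The vector $\Theta=\exp(-T)\Phi$ has $N$ electrons and $\|\Theta\|\geq1$. Since $T_p$ commutes with $T$, we have $A_p\Theta=0$ for all $p$. We write $\langle\cdot\rangle=\sprod\Theta{\cdot\,\Theta}$. Lemma~\ref{lm:wick}~(i) gives $\|T^j\Phi\|\leq j!(C\eta)^j$, and so $\langle\NN^4\rangle\lesssim\eta^2$. From $c_p\Theta=-T_p\Theta$ and the same lemma we get $\langle(\NN+1)\HH_0\rangle\lesssim\Lambda$. Consequently $\langle\GG\rangle\lesssim\eta^2g$ and $|\langle R\rangle|\lesssim\eta^2g$. The last condition in \eqref{hyp}, and Lemma~\ref{lm:wick}~(ii) combined with Lemma~\ref{lm:ring}~(iii), show that
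$$
   \langle W_+\rangle\leq\eta\langle\NN(g\NN+\HH_0/M)\rangle\lesssim\eta^3g,\qquad\sum_pe_p\|T_p^*\Theta\|^2\lesssim\theta^2 .
$$

It remains to estimate $Q_1$. By \eqref{Btilde} and \eqref{m-bounds}, $\langle Q_1\rangle\leq\sum_\zeta\|(y\Gamma)_\zeta\Theta\|^2$ with $y=V^{1/2}$. For the first part of $\Gamma$ we use Lemma~\ref{lm:wick}~(i) and
$$
   \|yt'\|_2^2\leq\|\hat e^{-1/2}V\hat e^{-1/2}\|_2\,\|\hat e^{1/2}t'\|\,\|\hat e^{1/2}t'\|_2\lesssim\eta^3g .
$$
The second part has the kernel $z=\sum_iy_{\zeta,ai}t_{a'i,\beta}$, in which $a$ is the only annihilation index. By \eqref{merge}, $\|z\|^2_{\zeta a'\beta|a}\lesssim\theta^2\|y\hat e^{-1/2}\|^2_{\zeta i|a}$. The last factor is the norm of the matrix $\sum_ie_i^{-1}V_{ai,bi}$. An exchange operator is bounded by the corresponding direct potential, so this norm is at most
$$
   \sum_Ie_I^{-1}\|\rho_I*v\|_\infty\leq S^{1/2}\theta\leq\eta .
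$$
With Lemma~\ref{lm:wick}~(ii) we conclude that $\langle Q_1\rangle\lesssim\eta^3g$.

Since $\langle Q_0\rangle=0$, \eqref{squares} and the variational principle give $E(N)-\EE^{HF}(P)+k\leq C\eta^2g$. Subtracting this from \eqref{lower} proves \eqref{main-ineq}.
\end{proof}

\section{Estimates on the Orbitals}

We now verify \eqref{hyp} for $P=\gamma_\mu$ with $\mu\in\MM$. The groups $I$ are the occupied shells, with real spherical harmonics, and we write $h=h_0+U-K$ for $h_P$.

\begin{lemma}\label{lm:theta}
$S\lesssim n^5L$ and $\theta^2\lesssim Z^{-2}nL^3$.
\end{lemma}

\begin{proof}
A shell contains $O(n)$ orbitals, and the $O(n^3)$ occupied orbitals outside $\mathcal A$ have $e_i\geq n^{-2}$. So the bound on $S$ follows from \eqref{sums}.

Let the shell $I$ have angular momentum $l$, eigenvalue $-\kappa^2$ and normalized radial function $u$. By \eqref{virial} and Hardy's inequality, $\|u'\|^2+(l+1)^2\|u/r\|^2\lesssim\kappa^2$. In particular $u(s)^2\lesssim\kappa^2s$. Angular integration gives
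$$
   (\rho_I*|\cdot|^{-2})(x)=q(2l+1)\int_0^\infty\frac{u(s)^2}{2rs}\log\frac{r+s}{|r-s|}\,ds .
$$
For $|s-r|\geq r(l+2)^{-2}$ the integrand is $O(s^{-2}u(s)^2\log(l+2))$. On the remaining interval we use $u(s)^2\lesssim\kappa^2r$. Both regions contribute $O(\kappa^2(l+1)^{-2}L)$ to the integral. Hence
$$
   \|\rho_I*v^2\|_\infty\lesssim Z^{-2}\kappa^2L/(l+1).
$$
In $\mathcal A$ we have $\kappa^2\lesssim n^{-2}$ and we apply \eqref{sums}. For the other occupied shells, $\kappa^2/e_I\leq3$ and $\sum(l+1)^{-1}\lesssim nL$.
\end{proof}

The obvious bound $\Lambda\leq N\theta^2$ is too large by a factor $n$. To improve it we need pointwise information. For $1\leq k\leq n$ let $\Omega_k=[-k^{-2},-(k+1)^{-2})$, and let $\varrho_k$ be the density of $\chi_{\Omega_k}(h)$. These intervals contain all occupied levels.

\begin{lemma}\label{lm:density}
$\displaystyle\varrho_k(x)\lesssim\frac{L}{k^2r}$, $\quad\displaystyle\int\varrho_k\lesssim k^2L$, $\quad$and$\quad\displaystyle\int\frac{\varrho_k}{r^2}\lesssim\frac{L^2}{k^2}$.
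\end{lemma}

\begin{proof}
Let $\kappa=1/k$. Since $h\geq h_0$, only $l<k$ contributes to $\varrho_k$, and
$$
     \varrho_k(x)=\frac q{4\pi r^2}\sum_{l<k}(2l+1)\max_u u(r)^2 .
$$
Here $u$ runs over the real unit vectors in the spectral subspace for $\Omega_k$ of the radial operator with angular momentum $l$. Such a function satisfies $\|(h+\kappa^2)u\|\lesssim\kappa^3$ and $-u''-\Pi u=f$, where
$$
   \Pi=-\kappa^2+\frac2r-U-\frac{l(l+1)}{r^2},\qquad f=(h+\kappa^2)u+Ku .
$$
Put $\Sigma=\kappa^2+r^{-1}+l(l+1)r^{-2}$ and $\bar r=\min\{r,k^2\}$. Lemmas~\ref{lm:K} and~\ref{lm:virial} give
$$
   |\Pi|+r|\Pi'|\lesssim\Sigma,\qquad\int_0^\infty(u'^2+\Sigma u^2)\lesssim\kappa^2,\qquad\|f\|_{L^2(r/2,\infty)}\lesssim\kappa/\bar r .
$$
We claim that
\begin{equation}\label{pointwise}
     u(r)^2\lesssim\kappa^2\min\{r,r^{1/2}\},\qquad|\Pi(r)|\,u(r)^2\lesssim\kappa^2/\bar r .
\end{equation}
The first bound follows from $u(r)^2\leq r\|u'\|^2$ and $u(r)^2\leq2\|u\|_{L^2(0,r)}\|u'\|$. If $\Pi(r)\geq0$, the second one follows by integrating $(u'^2+\Pi u^2)'=\Pi'u^2-2u'f$ from $r$ to infinity. If $\Pi(r)<0$, let $d=c\,\bar r|\Pi(r)|/\Sigma(r)$, with $c$ so small that $d\leq\bar r/2$ and $\Pi\leq\Pi(r)/2$ on $[r-d,r+d]$. On this interval
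$$
  (u^2)''=2u'^2+2|\Pi|u^2-2uf\geq-f^2/|\Pi(r)|,
$$
and therefore
$$
    u(r)^2\leq\frac1{2d}\int_{r-d}^{r+d}u^2+\frac d{|\Pi(r)|}\int_{r-d}^{r+d}f^2\lesssim\frac{\kappa^2}{d\,\Sigma(r)}+\frac{\kappa^2}{\bar r|\Pi(r)|}.
$$
This proves \eqref{pointwise}.

For $r\geq4k^2$ we have $|\Pi|\geq\kappa^2/2$. Thus $u(r)^2\lesssim\kappa^2$ and $\varrho_k\lesssim r^{-2}\leq\kappa^2/r$. For $r<4k^2$ write $r^2\Pi=b-(l+\frac12)^2$, where $b\leq2r+\frac14$ does not depend on $l$, and let $\beta=\max\{b,0\}^{1/2}$. Then $r^2|\Pi|\geq(l+\frac12)|l+\frac12-\beta|$. By the second bound in \eqref{pointwise}, the terms with $|l+\frac12-\beta|\geq1$ contribute $O(\kappa^2L/r)$ to $\varrho_k$. There are at most two other terms. They have $l\lesssim1+r^{1/2}$ and contribute $O(\kappa^2/r)$ by the first bound. This proves the pointwise estimate.

A normalized eigenfunction with eigenvalue in $\Omega_k$ has $\sprod\ph{r^{-1}\ph}\geq\kappa^2/8$, and at least $\kappa^2/16$ of this comes from $r\leq16k^2$. Hence $\int\varrho_k\lesssim k^2\int_{r\leq16k^2}\varrho_k/r\lesssim k^2L$. For the last estimate we use the pointwise bound for $n^{-5}\leq r\leq k^2$ and the bound on $\int\varrho_k$ for $r>k^2$. For $r<n^{-5}$ we use $\varrho_k\lesssim n^3$, which holds because $\|\ph\|_\infty\lesssim\|\ph\|_{H^2}\lesssim1$.
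\end{proof}

\begin{proposition}\label{prop:Lambda}
$\Lambda\lesssim Z^{-2}n^3L^5$.
\end{proposition}

\begin{proof}
Let $d_k=n^{-3}+\dist(\mu,\Omega_k)$ and $k_\mu=|\mu|^{-1/2}\in[n/\sqrt2,n]$. Then $d_k\gtrsim(1+|k-k_\mu|)/(k^2n)$, and so
\begin{equation}\label{dk}
      \sum_{k\leq n}\frac1{k^2d_k}\lesssim nL .
\end{equation}
The orbitals with $e_j<n^{-3}$ belong to $O(1)$ of the intervals $\Omega_k$, so there are $O(n^2L)$ of them. The terms of $\Lambda$ in which $i$ or $j$ is such an orbital add up to $O(n^2L\theta^2)=O(Z^{-2}n^3L^4)$. Let $\sum'$ denote summation over the other orbitals, and let $v_x=v(\cdot-x)$. The rest of $\Lambda$ is at most
$$
    {\sum_j}'\Lambda_j,\qquad\Lambda_j=\int\sigma(x)\|P^\perp v_x\ph_j\|^2dx,\qquad\sigma={\sum_i}'\frac{\ph_i^2}{e_i}.
$$
By Lemma~\ref{lm:density} and \eqref{dk}, $\sigma\lesssim nL^2/r$. Thus Newton's theorem gives
\begin{equation}\label{newton}
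   \sigma*F\lesssim\frac{nL^2}r\int F\qquad\text{for radial }F\geq0 .
\end{equation}
We also have $\sigma*v^2\leq\theta^2$.

Fix $j$ with $e_j\geq n^{-3}$. Write $\ph=\ph_j$, $h\ph=-\kappa^2\ph$, and put $\ell=\kappa/e_j$. Then $\ell\lesssim n^2$ and $\ell^2e_j\geq1$. Decompose $v=v^<+v^>$ with $v^<=\exp(-r/\ell)\,v$. We have
$$
  \|v^<\|^2\lesssim Z^{-2}\ell,\qquad\|\nabla v^>\|^2\lesssim Z^{-2}\ell^{-1},\qquad-\Delta v^>=\ell^{-2}v^< .
$$
Since $h+\kappa^2\geq e_j$ on $\ran P^\perp$, $\|P^\perp v_x^>\ph\|\leq e_j^{-1}\|[h,v_x^>]\ph\|$. It follows that
$$
   \|P^\perp v_x\ph\|\leq2\|v_x^<\ph\|+e_j^{-1}\big(2\|\nabla v_x^>\cdot\nabla\ph\|+\|Kv_x^>\ph\|+\|v_x^>K\ph\|\big).
$$
We square and integrate against $\sigma$. For the first two terms we use \eqref{newton}. For the last two we use $\sigma*v^2\leq\theta^2$ and $\|K\psi\|\lesssim n^{-3/2}\|\psi/r\|$, which follows from Lemma~\ref{lm:K}~(iii). The result is
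\begin{equation}\label{Lj}
   \Lambda_j\lesssim\frac{nL^2}{Z^2}\Big(\ell\int\frac{\ph^2}r+\frac1{e_j^2\ell}\int\frac{|\nabla\ph|^2}r\Big)+\frac{\theta^2}{n^3e_j^2}\|\ph/r\|^2 .
\end{equation}

From $\kappa^2\leq2\int\ph^2/r$ we get $\kappa^2\int\ph^2/r\leq2\|\ph/r\|^2$. As $1/r$ is superharmonic, the eigenvalue equation gives
$$
    \int\frac{|\nabla\ph|^2}r\leq\sprod{\ph/r}{-\Delta\ph}\leq2\|\ph/r\|^2+\sprod{\ph/r}{K\ph}\lesssim\|\ph/r\|^2 .
$$
Moreover $\theta^2n^{-3}\lesssim Z^{-2}nL^2/\ell$ by Lemma~\ref{lm:theta}. So every term in \eqref{Lj} is bounded by a constant times $Z^{-2}nL^2(e_j\kappa)^{-1}\|\ph/r\|^2$. If $-\kappa^2\in\Omega_k$, then $e_j\geq d_k/2$, and always $\kappa\geq1/n$. Lemma~\ref{lm:density} and \eqref{dk} now yield
$$
    {\sum_j}'\Lambda_j\lesssim\frac{n^2L^2}{Z^2}\sum_{k\leq n}\frac{L^2}{k^2d_k}\lesssim Z^{-2}n^3L^5 .\qedhere
$$
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main2}}]
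Recall that $g=\tau n^{-4}$ and $Z^{-1}=\lambda n^{-3}$. By Lemma~\ref{lm:theta}, Proposition~\ref{prop:Lambda} and \eqref{kato}, the conditions \eqref{hyp} hold with $M=C_1nL$ and $\eta=C_2\lambda L^2$, where $C_1$ and $C_2$ depend on $q$ and $\delta$ only. The assumption on $Z$ makes $\eta$ as small as we wish. So \eqref{main-ineq} holds, and we may assume that $C\eta^2\leq c/2$ there.

For $N'=N$ we have $\NN\geq1-|\Phi\rangle\langle\Phi|$. Thus $H_N\geq E(N)+cg/2$ as a form on the orthogonal complement of $\Phi$. By the min-max principle $E(N)$ is a simple eigenvalue with gap at least $cg/2$. Its eigenspace carries a one-dimensional representation of $SO(3)\times SU(q)$, and every such representation is trivial. This proves (i). The expectation of \eqref{main-ineq} in $\Psi$ gives $1-|\sprod\Phi\Psi|^2\lesssim\eta^2$, which is (ii). For $N'=N\pm1$ we have $\NN\geq1$, and (iii) follows.
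\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor}}]
Let $n$ be the integer closest to $(3N_*/q)^{1/3}$. By \eqref{N-bounds},
$$
  N(\mu)=N_*\,(n^2|\mu|)^{-3/2}\big(1+O(n^{-1}+\lambda)\big),\qquad\mu\in\MM .
$$
The condition $1-2\eps/3\leq(n^2|\mu|)^{-3/2}\leq1-\eps/3$ defines a subinterval of $I_n$ whose relative length depends only on $\eps$. It meets $\MM$ if $\delta$ is small enough. For $\mu$ in the intersection and $C$ large we have $N(\mu)\in[(1-\eps)N_*,N_*]$, and Theorems~\ref{main1} and~\ref{main2} apply.
\end{proof}

\section{Appendix}

For a tensor $z$ with $d\leq4$ indices consider the normally ordered operator
$$
    O(z)=\sum z_{p_1\ldots p_d}\,c^*_{p_1}\cdots c^*_{p_k}c_{p_{k+1}}\cdots c_{p_d}.
$$
Part (i) of the next lemma is essentially due to Christiansen \cite{Christiansen}, and part (ii) is standard. We include the short proof.

\begin{lemma}\label{lm:wick}
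With absolute constants,
\begin{itemize}
\item[(i)] $\|O(z)\Psi\|\lesssim\|z\|_2\,\|(\NN+1)^{\lfloor d/2\rfloor/2}\Psi\|$,
\item[(ii)] if $z$ carries one more index $\zeta$, then
$$\sum_\zeta\|O(z_\zeta)\Psi\|^2\lesssim\|z\|^2_{\zeta p_1\ldots p_k|p_{k+1}\ldots p_d}\,\|(\NN+1)^{d/2}\Psi\|^2 .$$
\end{itemize}
\end{lemma}

\begin{proof}
Since $O(z)$ changes $\NN$ by a fixed amount, we may work on one eigenspace of $\NN$. There the map $\Psi\mapsto(c_p\Psi)_p$ has norm $\NN^{1/2}$. The operator in (ii) is a composition of $d-k$ such maps, the matrix $z$, and $k$ adjoints of such maps. This proves (ii).

Part (i) is clear for $d\leq1$, and we proceed by induction. Let $d$ be even. Passing to the adjoint if necessary, we can write $O(z)=\sum_pO(z_p)c_p$, where $O(z_p)$ has degree $d-1$. The claim follows from $\sum_p\|z_p\|_2\|c_p\Psi\|\leq\|z\|_2\|\NN^{1/2}\Psi\|$.

For $d=3$ we bound $O(z)^*O(z)$ by $O(z)^*O(z)+O(z)O(z)^*$, in whose Wick expansion the terms without contraction cancel. The terms with two or three contractions have degree at most two and kernels of $\ell^2$ norm at most $\|z\|_2^2$. A term with one contraction has the form $\pm\sum_p:\!O(z_p')^*O(z_p'')\!:$, where $z'_p$ and $z''_p$ are obtained from $z$ by setting one index equal to $p$. Removing the normal ordering only produces terms of the kind just discussed. By the case $d=2$, all terms are bounded by $C\|z\|_2^2(\NN+1)$.
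\end{proof}

\end{document}
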